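\documentclass[a4paper,abstract=true]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate,1]{label=(\arabic*)}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\gs}{\gamma_{\mathrm{s}}}
\newcommand{\gge}{\gamma_{\mathrm{g}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\One}{\mathbf{1}}

\title{A single gene tree determines the species in the nested Kingman coalescent}
\author{Claude}
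\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the species structure of the nested Kingman coalescent can be read off from one dated gene tree, although gene tree and species tree are almost completely discordant at small times. Suppose that one gene is sampled from each of $n$ species and that $(t_n)$ is a bounded sequence of times. Then the species partition at time $t_n$ can be estimated from the gene tree with vanishing relative error if and only if $n^{-1/2}\ll t_n\ll 1$. The estimator runs in polynomial time and does not use the coalescence rates.

As a consequence, the nested Kingman coalescent measure tree, which is a random metric two-level measure space, is almost surely a measurable function of the one-level metric measure space obtained by forgetting the species.
\end{abstract}

\paragraph{Keywords:} nested Kingman coalescent, metric two-level measure spaces, species tree reconstruction, species delimitation, incomplete lineage sorting

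\paragraph{AMS MSC 2020:} Primary 60J90; Secondary 60B05, 62M05, 92D15

\tableofcontents

\section{Introduction}

The nested Kingman coalescent is the basic Markov model of a tree within a tree (\cite{BDLS}). Going backwards in time, every pair of species merges at rate $\gs$, and every pair of gene lineages in the same species merges at rate $\gge$. Meizis \cite{Meizis} introduced metric two-level measure spaces (m2m spaces) as a state space for such genealogies and constructed the nested Kingman coalescent measure tree $(X,r,\nu)$. Here the metric $r$ is the gene tree. The two-level measure $\nu\in\mathcal M_1(\mathcal M_1(X))$ says how the individuals are grouped into species.

In applications one sees only the inner tree and wants to know the outer one. This leads to the question studied in this article: how much of the species structure is determined by the gene tree?

At first sight the answer seems to be very little. Let us recall what is known.
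\begin{enumerate}
\item Blancas, Rogers, Schweinsberg and Siri-J\'egousse \cite{BRSS} and Lambert and Schertzer \cite{LS} showed that at a small time $t$ there are of order $1/t$ species, each carrying of order $1/t$ gene lineages. Thus a species is split into many clades of the gene tree. It is pointed out in \cite{BRSS} that this regime greatly complicates the separation of variation within species from variation between species.
\item For a fixed species tree, identifiability is known from the \emph{distribution} of the gene tree (\cite{ADR}). The guarantees for reconstruction in \cite{MR,SRM} require many independent gene trees, and their number diverges as the branches of the species tree become short.
\item Single-locus methods such as the generalized mixed Yule coalescent method (\cite{FB}) look for a transition between two branching regimes and declare certain clades of the gene tree to be species. By (1), no such clades exist in our model.
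\end{enumerate}

We show that one gene tree is nevertheless enough. Sample one gene from each of $n$ species. Theorem~\ref{th:threshold} states that the partition of the sample into its ancestral species at a bounded time $t_n$ can be recovered, with vanishing relative error, if and only if $t_n\to0$ and $\sqrt n\,t_n\to\infty$. A typical sampled gene has its first merger at a time of order $n^{-1/2}$. So recovery is possible as soon as typical gene clades are large, however slowly they grow. Theorem~\ref{th:rigid} is the counterpart for the infinite population. It states that $(X,r,\nu)$ is a function of $(X,r,M_\nu)$, where $M_\nu=\int\mu\,d\nu(\mu)$. We are not aware of an earlier recovery result from a single gene tree in this regime.

The mechanism is the following. When two species merge, the rate of gene mergers jumps. Every gene clade that has a share in the new species feels this jump at the same instant, and other clades do not. Hence the merger intensities of two disjoint gene clades have positive quadratic covariation only if the clades belong to the same species. We estimate this covariation by multiplying second differences of counts. This device comes from high-frequency statistics (see \cite{SMZ} and the references there), but we use no results from that theory.

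There are two main obstacles.
\begin{enumerate}
\item A clade is defined by what happens \emph{after} the mergers that we count, so the usual martingales of the coalescent are not available. We represent clades as a conditionally independent coloring of the earlier lineages. We then build martingales from the positions of the species mergers within short time windows.
\item If $\sqrt n\,t_n$ grows slowly, a clade is too small to be tested against roughly $\sqrt n$ species at once. We therefore test its ancestors on a doubly exponential sequence of scales. Each scale only has to exclude the candidates left over by the next larger one.
\end{enumerate}

\paragraph{Outline:} \textit{Section~\ref{sec:prelim} collects elementary facts about the coalescent. In Section~\ref{sec:results} we state the theorems and define the covariation test, which is analyzed in Section~\ref{sec:test}. Sections~\ref{sec:recovery} and~\ref{sec:impossible} prove the two directions of Theorem~\ref{th:threshold}. Section~\ref{sec:tree} treats the measure tree.}

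\section{Preliminaries}\label{sec:prelim}

The rates $\gs,\gge>0$ are fixed, and throughout the article
\[
u:=n^{-1/2}.
\]
Constants in $\lesssim$, $\gtrsim$, $O(\cdot)$ and constants called $c$ may depend on the rates and on exponents such as $p$ and $L$. They do not depend on $n$, on times, or on the scale $K$ introduced below.

\subsection{The nested Kingman coalescent}

We consider two partition-valued processes on the set of leaves $[n]=\{1,\dots,n\}$, both started from singletons. Each pair of blocks of the \emph{species partition} $\cS_t$ merges at rate $\gs$. Each pair of blocks of the \emph{gene partition} $\cG_t$ that lie in the same block of $\cS_t$ merges at rate $\gge$. The process is exchangeable and consistent under restriction to subsets.

We write $S_t(a)$ and $G_t(a)$ for the blocks containing the leaf $a$, and $N(t)$ for the number of species. Let $d(a,b)$ and $r(a,b)$ be the coalescence times of $a$ and $b$ in $\cS$ and $\cG$, respectively. These are ultrametrics with $d\le r$. We call them the \emph{species tree} and the \emph{gene tree}. For $a\ne b$ the time $d(a,b)$ is exponential with rate $\gs$ and, given $d$, the difference $r(a,b)-d(a,b)$ is exponential with rate $\gge$.

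Among a fixed number of lineages the total merger rate is bounded. Therefore
\begin{equation}\label{eq:few}
\P(\text{$k$ given lineages undergo at least $m$ mergers within time $s$})\le C_{k,m}s^m .
\end{equation}
The same holds for gene mergers conditionally on $d$.

\begin{lemma}[Block sizes and block counts]\label{lm:sizes}
Let $p\ge1$, $0<s\le1$ and $\kappa>0$.
\begin{enumerate}
\item $\big\||S_s(1)|\big\|_p\lesssim 1+ns$ and $\big\||G_s(1)|\big\|_p\lesssim1+ns^2$.
\item $\P(N(s)>m)\le e^{-m}$ for integers $m\ge8/(\gs s)$. In particular $\|N(s)\|_p\lesssim1/s$. This also holds for $n=\infty$.
\item $\P(|S_s(1)|\le\kappa ns)\lesssim\kappa$.
\item With probability $1-O(u)$, both $N(u)-N(2u)$ and $N(2u)$ lie in $[c\sqrt n,\sqrt n/c]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) To lie in one species, $k$ leaves need $k-1$ mergers. To lie in one gene block they need $2(k-1)$ mergers. Expand integer moments and use \eqref{eq:few}.

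(2) The time $T_m$ needed to reach $m$ species is a sum of independent exponential variables with rates $\gs\binom k2$, $m<k\le n$. Since $-\log(1-x)\le2x$ on $[0,\frac12]$, we have $\E\exp(\gs m^2T_m/4)\le e^m$. Now apply Markov's inequality.

(3) By exchangeability, the probability is the expected fraction of leaves in species of size at most $\kappa ns$. This is at most $\kappa s\,\E N(s)$.

(4) The variable $T_m$ has mean $\frac2{\gs}(\frac1m-\frac1n)$ and variance $O(m^{-3})$. By Chebyshev's inequality, $|\gs sN(s)/2-1|\le\frac1{10}$ for $s\in\{u,2u\}$ with probability $1-O(u)$.
\end{proof}

\begin{lemma}[Mass transport]\label{lm:transport}
Let $Y_a\ge0$ be random variables and $F_a$ events, $a\in[n]$, which are exchangeable jointly with the coalescent. Then
\[
\E\sum_{a\in S_s(1)}Y_a=\E\big[|S_s(1)|\,Y_1\big],
\]
and likewise for $G_s(1)$. Moreover, for $1/n\le s\le\infty$,
\[
\P\big(\{d(1,2)\le s\}\cap(F_1\cup F_2)\big)\lesssim(s\wedge1)\,\P(F_1)^{1/2}.
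\]
\end{lemma}

\begin{proof}
For the identity, exchange $1$ and $a$ in each summand. The probability is at most $2\E[|S_s(1)|\One_{F_1}]/(n-1)$. Apply the Cauchy--Schwarz inequality and Lemma~\ref{lm:sizes}.
\end{proof}

\subsection{The species tree as a comb}

We use a finite version of a classical construction of the Kingman coalescent (cf.~\cite{Aldous99}). Place the leaves on a line in uniformly random order. Independently, give the $n-1$ \emph{gaps} between neighboring leaves \emph{heights} $H_e>0$ with joint density proportional to
\begin{equation}\label{eq:gibbs}
\exp\Big(-\gs\sum_e h_e-\gs\sum_{e<f}h_e\wedge h_f\Big).
\end{equation}
We call the order together with the heights the \emph{comb}.

\begin{lemma}[Comb representation]
If $d(a,b)$ is the largest height of a gap between $a$ and $b$, then $d$ has the law of the species tree.
\end{lemma}

\begin{proof}
We have $N(s)=1+\#\{e:h_e>s\}$, so the exponent in \eqref{eq:gibbs} equals $-\gs\int_0^\infty\binom{N(s)}2ds$. Hence the ordered heights are distributed as the jump times of the Kingman coalescent, and the ranking of the gaps is uniform and independent of them. By induction, given the previous mergers, the current blocks are in uniformly random order. Closing a uniform gap therefore merges a uniform pair of blocks.
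\end{proof}

In the comb, the species at time $s$ are the intervals between gaps of height greater than $s$.

\section{Main results and the covariation test}\label{sec:results}

In this section we state our two theorems and the proposition on which they rest. We identify a partition of $[n]$ with the set of pairs $\{a,b\}$, $a\neq b$, that lie in a common block.

\begin{definition}[Estimators and their loss]
An \emph{estimator} is a partition $\widehat\cS$ of $[n]$ which is a measurable function of the gene tree $r$ and of independent randomness. Its \emph{loss} at time $t$ is
\[
\mathcal L_{n,t}(\widehat\cS):=\frac{\E|\widehat\cS\,\triangle\,\cS_t|}{\E|\cS_t|}.
\]
\end{definition}

Thus wrongly joined and wrongly separated pairs are both counted, relative to the number $\E|\cS_t|=\binom n2(1-e^{-\gs t})$ of pairs that should be joined. The partition into singletons has loss $1$. The gene partition $\cG_t$ is hardly better: its loss is $1-O(t)$ by \eqref{eq:few}.

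\begin{theorem}[Sharp threshold for recovery from one gene tree]\label{th:threshold}
Let $(t_n)$ be a bounded sequence of positive numbers. There are estimators with $\mathcal L_{n,t_n}(\widehat\cS_n)\to0$ if and only if
\[
t_n\to0\qquad\text{and}\qquad\sqrt n\,t_n\to\infty .
\]
In this case $\widehat\cS_n$ can be computed with $O(n^3)$ arithmetic operations and without knowledge of $\gs$ and $\gge$.
\end{theorem}

Let $\M_1$ be the space of metric probability measure spaces with the Gromov-weak topology (\cite{GPW}). Let $\M^{(2)}_{1,1}$ be the space of m2m spaces $(X,r,\nu)$ with $\nu\in\mathcal M_1(\mathcal M_1(X))$, with the two-level Gromov-weak topology (\cite{Meizis}). Both spaces are Polish. Forgetting the species is the continuous map
\[
\pi\colon\M^{(2)}_{1,1}\to\M_1,\qquad\pi(X,r,\nu):=(X,r,M_\nu).
\]
It is far from injective. For example, a single species $\nu=\delta_\mu$ and one species per point, $\nu=\int\delta_{\delta_x}d\mu(x)$, have the same image.

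\begin{theorem}[The first level determines the second]\label{th:rigid}
Let $\cX$ be a nested Kingman coalescent measure tree. There is a Borel map $\Psi\colon\M_1\to\M^{(2)}_{1,1}$ such that $\Psi(\pi(\cX))=\cX$ almost surely.
\end{theorem}

\begin{remark}
We assume that the gene tree and its dates are known exactly. We do not treat errors that come from estimating it from sequences, nor coalescents with multiple mergers. The numerical exponents below are chosen for convenience.
\end{remark}

A \emph{scale} is an integer $K$ with $2\le K\le n^{1/100}$. For a given scale we put
\[
R:=K^{10},\qquad\theta:=K^{-4},\qquad\tau:=Ru,\qquad\delta:=\theta u .
\]
We cut $(u,2u]$ into the \emph{windows} $I_j:=(u+(j-1)\delta,u+j\delta]$, $1\le j\le K^4$. Let $\varphi_j$ be $1$ on the first and last quarter of $I_j$, $-1$ on its middle half, and $0$ elsewhere. For a set of leaves $B$ let
\[
W_j(B):=\sum_{\{a,b\}\subset B}\varphi_j(r(a,b)).
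\]

\begin{definition}[Covariation test]
Two leaves $a,b$ \emph{pass the test at scale $K$} if $G_\tau(a)=G_\tau(b)$ or
\[
Q(a,b):=\sum_{j=1}^{K^4}W_j(G_\tau(a))\,W_j(G_\tau(b))\ge K^{43/2}.
\]
\end{definition}

\begin{proposition}[Errors of the test]\label{prp:test}
For every $L>0$, uniformly in $n$, in the scale $K$ and in $s\in(\tau,\infty]$,
\begin{enumerate}
\item $\P(\tau<d(1,2)\le s,\ \text{the leaves $1,2$ pass})\lesssim(s\wedge1)K^{-L}$,
\item $\P(d(1,2)\le2u,\ \text{the leaves $1,2$ do not pass})\lesssim uK^{-1/32}$.
\end{enumerate}
\end{proposition}

\section{Analysis of the covariation test}\label{sec:test}

In this section we prove Proposition~\ref{prp:test}. It is trivial for bounded $K$, so we assume that $K$ is large. We abbreviate $A(a):=S_{2u}(a)$ and will often use
\[
n\tau=R\sqrt n,\qquad\delta n\tau=\theta R=K^6,\qquad\theta^2R=K^2,\qquad\theta R^2=K^{16}.
\]
Borrowing a notation from random matrix theory, we write $Y\prec y$ or $Y=O_\prec(y)$ if $\P(|Y|>K^\eps y)\le C_{\eps,L}K^{-L}$ for all $\eps,L>0$, uniformly in $n$, $K$ and the window. Such bounds can be added and multiplied, and they hold simultaneously for all $K^4$ windows.

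\subsection{Clades as colors}

Given the comb, start infinitely many auxiliary gene lineages at time $2u$ in every species $A\in\cS_{2u}$. Let them coalesce inside the species tree until time $\tau$, independently of $(\cG_s)_{s\le2u}$. Give each resulting block an independent uniform \emph{color} in $[0,1]$.

The array of colors is invariant in law under permutations within each species. By de Finetti's theorem for partially exchangeable sequences (\cite[Section~3]{Aldous85}), the colors in $A$ have a limiting empirical distribution $x_A$. Given the comb and $x=(x_A)_A$, all colors are independent and those in $A$ have law $x_A$. By consistency, we may let the true gene blocks at time $2u$ follow distinct auxiliary lineages of their species. We obtain a description of the coalescent which is exchangeable in the leaves and has the following properties.
\begin{enumerate}[label=(C\arabic*)]
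\item Given the comb, $x$ is independent of $(\cG_s)_{s\le2u}$, and its law depends only on $(\cS_s)_{s\ge2u}$.
\item Given the comb, $x$ and $(\cG_s)_{s\le2u}$, the blocks of $\cG_{2u}$ have independent colors, with law $x_A$ for blocks in $A$. If $\beta_a$ is the color of the leaf $a$, then $G_\tau(a)$ is the set of leaves with color $\beta_a$.
\item Given the comb, the expectation of $\sum_\beta x_{A_1}(\beta)\cdots x_{A_k}(\beta)$ is the probability that $k$ distinct lineages started at time $2u$ in $A_1,\dots,A_k$ have all merged by time $\tau$.
\item All species $A$ with $x_A(\beta)>0$ lie in one block of $\cS_\tau$. Each $x_A$ has finite support, whose expected size given the comb is $O(1/\tau)$.
\end{enumerate}
The last bound is Lemma~\ref{lm:sizes}(2) for the auxiliary lineages of $A$, which form a Kingman coalescent with rate $\gge$.

\subsection{Martingales in the windows}

Let $E_j:=\{e:H_e\in I_j\}$ and $E:=\bigcup_jE_j$. Let $\cF$ be generated by the order of the leaves, the sets $E_j$, the heights of all gaps outside $E$, and $x$. The species partitions at the endpoints of the windows and at all times $s\ge2u$ are $\cF$-measurable.

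By (C1), the conditional density of $(H_e)_{e\in E}$ given $\cF$ is proportional to \eqref{eq:gibbs}, with each height restricted to its window. For gaps in different windows we know which height is smaller, so this density factorizes. Hence
\begin{equation}\label{eq:indep}
\text{the families }(H_e)_{e\in E_j},\ 1\le j\le K^4,\text{ are independent given }\cF .
\end{equation}
For $e\in E$, the exponent in \eqref{eq:gibbs} is Lipschitz in $h_e$ with constant $\gs N(u)$. The event $\Omega_0:=\{\gs N(u)\le9\sqrt n\}$ belongs to $\cF$ and has probability $1-O(e^{-c\sqrt n})$. On $\Omega_0$, the conditional density of $H_e$ on its window, given $\cF$ and any set of other heights, satisfies
\begin{equation}\label{eq:flat}
e^{-9\theta}/\delta\le\text{density}\le e^{9\theta}/\delta .
\end{equation}

Put $\psi_j(s):=\delta^{-1}\int_s^\infty\varphi_j$. This function vanishes outside $I_j$ and is bounded by $\frac14$. Under the uniform distribution on $I_j$ it has mean $0$ and variance $\frac1{48}$. For $e\in E_j$ define
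\[
Z_e:=\psi_j(H_e)-\E\big[\psi_j(H_e)\,\big|\,\cF,(H_f)_{f\in E_j,f<e}\big],\qquad v_e:=\E[Z_e^2\mid\cF].
\]
By \eqref{eq:flat},
\begin{equation}\label{eq:bias}
|Z_e-\psi_j(H_e)|\lesssim\theta\quad\text{and}\quad v_e\ge c\qquad\text{on }\Omega_0 .
\end{equation}

A gap $e\in E_j$ lies inside a species $A_e\in\cS_{2u}$. Let $m_e^-$ and $m_e^+$ be the sizes of the two species adjacent to $e$ at the beginning of $I_j$. For a color $\beta$ we define
\begin{gather*}
w_e(\beta):=\gge\,\delta\,m_e^-m_e^+\,x_{A_e}(\beta),\qquad
U_j(\beta):=\sum_{e\in E_j}w_e(\beta)Z_e,\\
\sigma_j(\beta)^2:=\sum_{e\in E_j}w_e(\beta)^2,\qquad
V(\beta,\beta'):=\sum_{e\in E}w_e(\beta)w_e(\beta')v_e .
\end{gather*}
We call $V$ the \emph{overlap}. The weights are $\cF$-measurable, and $(Z_e)_{e\in E_j}$ is a sequence of bounded martingale differences. By Azuma's inequality and orthogonality,
\begin{equation}\label{eq:azuma}
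\E\big[|U_j(\beta)|^p\mid\cF\big]\lesssim\sigma_j(\beta)^p,\qquad
\E\Big[\sum_jU_j(\beta)U_j(\beta')\,\Big|\,\cF\Big]=V(\beta,\beta').
\end{equation}
Our next aim is to show that $W_j(G_\tau(a))$ is close to $U_j(\beta_a)$.

\subsection{The signal in one clade}

Let $S:=S_\tau(1)$, and let $\cA$ be the set of species $A\in\cS_{2u}$ contained in $S$. By (C4), $x_A(\beta_1)=0$ for $A\notin\cA$.

\begin{lemma}[Local bounds]\label{lm:local}
\leavevmode
\begin{enumerate}
\item $|\cA|\prec R$, $\ \max_{A\in\cA}|A|\prec\sqrt n$ and $\max_{A\in\cA}x_A(\beta_1)\prec\tau$.
\item The number of gaps of $E_j$ inside $S$ is $O_\prec(\theta R)$.
\item The number of $A\in\cA$ which contain at least two gaps of $E_j$ is $O_\prec(\theta^2R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p\ge2$ be an integer. Lemmas~\ref{lm:sizes} and~\ref{lm:transport} give
\[
\E\sum_{A\in\cA}|A|^p=\E\big[|S|\,|A(1)|^{p-1}\big]\lesssim Rn^{p/2}.
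\]
Since $p$ is arbitrary, $\max_{\cA}|A|\prec\sqrt n$.

Given $N(u)$, the number $|E_j|$ is dominated by a Poisson variable with mean $\gs\delta N(u)^2$. So its $p$-th factorial moment is $O((\delta n)^p)$. As the heights are exchangeable, we get for distinct gaps $e_1,\dots,e_p$
\begin{equation}\label{eq:corr}
\P(H_{e_1},\dots,H_{e_p}\in I_j)\lesssim\delta^p,\qquad
\P(H_{e_1},\dots,H_{e_p}>u)\lesssim n^{-p}\,\E N(u)^p\lesssim u^p .
\end{equation}
Fix $\eps>0$ and let $J$ be the set of gaps within distance $K^\eps n\tau$ of the leaf $1$ on the line. This set is independent of the heights. Since $|S|\prec n\tau$, it contains all gaps inside $S$ with probability $1-O(K^{-L})$. By \eqref{eq:corr}, the $p$-th factorial moments of $\#\{e\in J:H_e>u\}$ and of $|J\cap E_j|$ are $O((K^\eps R)^p)$ and $O((K^\eps\theta R)^p)$. This proves $|\cA|\prec R$ and (2).

Let $Y$ be the maximal number of disjoint pairs of gaps in $J\cap E_j$ such that the two gaps of each pair have distance at most $K^\eps\sqrt n$. By \eqref{eq:corr} for $2p$ gaps, its $p$-th factorial moment is
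\[
O\big((K^{2\eps}n\tau\sqrt n\,\delta^2)^p\big)=O\big((K^{2\eps}\theta^2R)^p\big).
\]
With probability $1-O(K^{-L})$ the number in (3) is at most $Y$. This proves (3).

Finally, by (C2), (C3) and \eqref{eq:few}, the expectation of $x_A(\beta_1)^p$ given the comb is $O(\tau^p)$ for every $A$. A union bound over $\cA$ completes the proof of (1).
\end{proof}

\begin{lemma}[Martingale approximation]\label{lm:approx}
We have
\[
\sigma_j(\beta_1)\prec K^9,\qquad U_j(\beta_1)\prec K^9,\qquad W_j(G_\tau(1))-U_j(\beta_1)\prec K^8 .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:local},
\begin{equation}\label{eq:weights}
\max_{e\in E_j}w_e(\beta_1)\prec\delta n\tau=K^6,\qquad\#\{e\in E_j:w_e(\beta_1)\ne0\}\prec K^6 .
\end{equation}
This gives the first bound. By (C2), $\beta_1$ is independent of the heights given $\cF$. So the second bound follows from \eqref{eq:azuma}. We prove the third bound in three steps.

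\emph{Step 1: Averaging over the colors.} Let $g$ run through the blocks of $\cG_{2u}$ in $S$. Let $g_1$ be the block of the leaf $1$, and let $\xi_g$ be the indicator that $g$ has color $\beta_1$. Since $\varphi_j$ vanishes beyond $2u$,
\[
W_j(G_\tau(1))=\sum_g\xi_gW_j(g),\qquad W_j(A)=\sum_{g\subset A}W_j(g).
\]
We claim that for every fixed $p\ge2$
\begin{equation}\label{eq:powers}
\tau\sum_g|W_j(g)|^p\prec\theta R^2=K^{16}.
\end{equation}
Indeed, $|W_j(g)|\le|g|^2$, and $W_j(g)=0$ unless a merger inside $g$ occurs during $I_j$. Given the comb, the number of gene mergers in $S$ during $I_j$ is dominated by a Poisson variable with mean $\gge\delta\sum_{A\in\cA}|A|^2\prec\theta n\tau$. Hence the blocks with $|g|\le K^\eps$ contribute $O_\prec(K^{2p\eps}\theta R^2)$ to \eqref{eq:powers}. By Lemmas~\ref{lm:transport} and~\ref{lm:sizes}, the expected contribution of the other blocks is at most
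\[
\tau\,\E\big[|S|\,|g_1|^{2p-1}\One\{|g_1|>K^\eps\}\big]\lesssim R^2K^{-L}
\]
for every $L$. This proves \eqref{eq:powers}.

Now condition on the comb, $x$, $(\cG_s)_{s\le2u}$ and $\beta_1$. By (C2) the variables $\xi_g$, $g\ne g_1$, are independent, with mean $q_g:=x_A(\beta_1)$ for $g\subset A$. By Rosenthal's inequality, the conditional $p$-th absolute moment of $\sum_{g\ne g_1}(\xi_g-q_g)W_j(g)$ is at most a constant times
\[
\Big(\sum_gq_gW_j(g)^2\Big)^{p/2}+\sum_gq_g|W_j(g)|^p\prec K^{8p}.
\]
Here we used \eqref{eq:powers} and $\max_gq_g\prec\tau$. Since $p$ is arbitrary and $|W_j(g_1)|\le|g_1|^2\prec1$, Markov's inequality yields
\begin{equation}\label{eq:step1}
W_j(G_\tau(1))=\sum_{A\in\cA}x_A(\beta_1)W_j(A)+O_\prec(K^8).
\end{equation}

\emph{Step 2: Averaging over the gene mergers.} Condition on the comb and fix $A\in\cS_{2u}$. A merger of two gene blocks $g,g'\subset A$ at time $s$ contributes $|g||g'|\varphi_j(s)$ to $W_j(A)$. The compensator of this sum is
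\begin{equation}\label{eq:comp}
\gge\int\varphi_j(s)\,\#\big\{\{a,b\}\subset A:d(a,b)\le s<r(a,b)\big\}\,ds .
\end{equation}
By Lemma~\ref{lm:sizes} and a union bound, with probability $1-O(n^{-L})$ all species at time $2u$ have size at most $n^{0.51}$ and all gene blocks at time $2u$ have size at most $n^{0.01}$.

Let $|A|\le n^{0.51}$, and stop the compensated sum when a gene block in $A$ first exceeds the size $n^{0.01}$. The stopped martingale has jumps of size at most $n^{0.02}$. Its predictable quadratic variation is at most $\gge\delta n^{0.02}|A|^2\le\gge n^{0.54}$. By Bernstein's inequality for martingales, its modulus exceeds $n^{0.29}$ with probability at most $2\exp(-cn^{0.04})$. When the size bounds hold, dropping the condition $s<r(a,b)$ changes \eqref{eq:comp} by at most $\gge\delta|A|n^{0.01}\le\gge n^{0.02}$. So with probability $1-O(n^{-L})$, for all $A$,
\[
W_j(A)=\gge\delta\sum_{\{a,b\}\subset A}\psi_j(d(a,b))+O(n^{0.29}).
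\]
We have $\sum_Ax_A(\beta_1)\prec R\tau\le n^{-0.3}$. Hence \eqref{eq:step1} becomes
\begin{equation}\label{eq:step2}
W_j(G_\tau(1))=\sum_{A\in\cA}\gge\delta\,x_A(\beta_1)\sum_{\{a,b\}\subset A}\psi_j(d(a,b))+O_\prec(K^8).
\end{equation}

\emph{Step 3: Separating the species mergers.} We compare the term of $A$ in \eqref{eq:step2} with the sum of $w_e(\beta_1)\psi_j(H_e)$ over the gaps $e\in E_j$ inside $A$. If there is no such gap, both vanish. If there is exactly one, they are equal, because exactly $m_e^-m_e^+$ pairs in $A$ have $d(a,b)\in I_j$, and all of them have $d(a,b)=H_e$. In every case both are bounded by $\gge\delta x_A(\beta_1)|A|^2$. By Lemma~\ref{lm:local}, the total difference is $O_\prec(\theta R\cdot\theta^2R)=O_\prec(K^8)$.

Finally, by \eqref{eq:bias} and \eqref{eq:weights}, replacing $\psi_j(H_e)$ by $Z_e$ causes an error of $O_\prec(\theta K^{12})=O_\prec(K^8)$.
\end{proof}

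\subsection{The overlap of two clades}

\begin{lemma}[The statistic estimates the overlap]\label{lm:QV}
For every $L>0$ and $s\in[2u,\infty]$,
\[
\P\big(d(1,2)\le s,\ \beta_1\ne\beta_2,\ |Q(1,2)-V(\beta_1,\beta_2)|\ge K^{43/2}\big)\lesssim(s\wedge1)K^{-L}.
\]
\end{lemma}

\begin{proof}
Call a leaf $a$ \emph{regular} if $\Omega_0$ holds and, for all $j$,
\[
\sigma_j(\beta_a)\le K^{9.1},\qquad|U_j(\beta_a)|\le K^{9.1},\qquad|W_j(G_\tau(a))-U_j(\beta_a)|\le K^{8.1}.
\]
By Lemmas~\ref{lm:approx} and~\ref{lm:transport}, we may restrict to the event that $1$ and $2$ are regular. Then
\[
\Big|Q(1,2)-\sum_jU_j(\beta_1)U_j(\beta_2)\Big|\le3K^{21.2}.
\]
Put $D(\beta,\beta'):=\sum_jU_j(\beta)U_j(\beta')-V(\beta,\beta')$. For large $K$ it remains to bound the probability that $d(1,2)\le s$, $\beta_1\ne\beta_2$, both leaves are regular and $|D(\beta_1,\beta_2)|>K^{21}$.

If $\beta_1\ne\beta_2$, the two leaves lie in different blocks of $\cG_{2u}$. By (C2), the probability is therefore at most
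\[
\E\Big[\One\{d(1,2)\le s\}\sum_{\beta,\beta'}x_{A(1)}(\beta)\,x_{A(2)}(\beta')\,\P\big(|D(\beta,\beta')|>K^{21}\mid\cF\big)\Big],
\]
where the sum runs over colors for which all $\sigma_j$ are at most $K^{9.1}$. By \eqref{eq:indep} and \eqref{eq:azuma}, given $\cF$, the variable $D(\beta,\beta')$ is a sum of $K^4$ independent centered terms with $L^p$-norms $O(K^{18.2})$. By Rosenthal's inequality its conditional $L^p$-norm is $O(K^{20.2})$. So the last display is $O((s\wedge1)K^{-0.8p})$ for every $p\ge2$.
\end{proof}

\begin{lemma}[Close species have large overlap]\label{lm:overlap}
We have
\[
\P\big(d(1,2)\le2u,\ V(\beta_1,\beta_2)<2K^{43/2}\big)\lesssim uK^{-1/32}.
\]
\end{lemma}

\begin{proof}
Put $\eta:=K^{-1/16}$ and $\tau':=\eta^3\tau\ge2u$. Let $\Gamma(a)$ be the set of gaps $e\in E$ inside $S_{\tau'}(a)$ with $m_e^-,m_e^+\ge\sqrt n$.

\emph{Claim 1: With probability $1-O(\eta)$ we have $|\Gamma(1)|\ge c\eta^4R$.}

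\emph{Claim 2: With probability $1-O(\eta)$ we have $x_{A_e}(\beta_1)\ge\eta\tau/2$ for at least three quarters of the gaps $e\in\Gamma(1)$.}

Suppose that $d(1,2)\le2u$, that $\Omega_0$ holds, and that both leaves have the properties in the claims. Then $\Gamma(1)=\Gamma(2)$, and for at least half of these gaps both colors have frequency at least $\eta\tau/2$. By \eqref{eq:bias},
\[
V(\beta_1,\beta_2)\gtrsim\eta^4R\,(\delta n\,\eta\tau)^2=\eta^6K^{22}=K^{43/2+1/8}.
\]
So the lemma follows from the claims and Lemma~\ref{lm:transport}.

\emph{Proof of Claim 1.} Consider the first $\ell:=\lfloor\eta n\tau'\rfloor=\lfloor\eta^4R\sqrt n\rfloor$ gaps to the right of the leaf $1$. They exist with probability at least $1-\ell/n$, and $\ell/n\le\eta$. The probability that one of them is higher than $\tau'$ is at most $\ell\,\E N(\tau')/(n-1)\lesssim\eta$. If none is, they all lie inside $S_{\tau'}(1)$.

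Give each gap one of three types, according to whether its height lies in $(0,u]$, $(u,2u]$ or $(2u,\infty)$. Given the total numbers of the types, the types of our $\ell$ gaps are a sample without replacement. For an urn with three types of balls, such a sample is within total variation distance $O(\ell/n)$ of a sample with replacement (\cite[Theorem~4]{DF}). By Lemma~\ref{lm:sizes}(4) we may therefore assume, at a cost $O(\eta)$, that the types are i.i.d.\ and that the last two have probabilities of order $n^{-1/2}$.

Group the $\ell$ gaps into cells of $3\lceil\sqrt n\rceil$ consecutive gaps. Call a cell successful if it has exactly one gap higher than $u$, and this gap belongs to $E$ and lies in the middle third of the cell. Such a gap has $m_e^-,m_e^+\ge\sqrt n$. There are of order $\eta^4R$ cells, and they are successful independently with probability at least $c$. The claim follows from Chebyshev's inequality.

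\emph{Proof of Claim 2.} All probabilities are conditional on the comb. Let $A_0:=A(1)$, and let $A\in\cS_{2u}$ be contained in $S_{\tau'}(1)$. By (C2) and (C4),
\[
\P\big(x_{A_0}(\beta_1)<\eta\tau\big)=\E\sum_\beta x_{A_0}(\beta)\One\{x_{A_0}(\beta)<\eta\tau\}\lesssim\eta .
\]
Let $q(s)$ be the probability that a Kingman coalescent with rate $\gge$ on three lineages is absorbed by time $s$. Then $q'(s)\le3\gge^2s$. The species $A$ and $A_0$ have merged by time $\tau'$. Hence any three lineages started in them have all merged by time $\tau$ with a probability between $q(\tau-\tau')$ and $q(\tau)$. Expanding the square and using (C3), we get
\[
\E\big(x_A(\beta_1)-x_{A_0}(\beta_1)\big)^2=\E\sum_\beta x_{A_0}(\beta)\big(x_A(\beta)-x_{A_0}(\beta)\big)^2\le2\big(q(\tau)-q(\tau-\tau')\big)\lesssim\eta^3\tau^2 .
\]
It follows that $\P(x_A(\beta_1)<\eta\tau/2)\lesssim\eta$. Since $\Gamma(1)$ is determined by the comb, Markov's inequality proves the claim.
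\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:test}]
If $d(1,2)>\tau$, then $\beta_1\ne\beta_2$ and $V(\beta_1,\beta_2)=0$ by (C4). So (1) follows from Lemma~\ref{lm:QV}. If the leaves do not pass, then $\beta_1\ne\beta_2$ and $Q(1,2)<K^{43/2}$. So (2) follows from Lemmas~\ref{lm:QV} and~\ref{lm:overlap}.
\end{proof}

\section{Recovery of the species partition}\label{sec:recovery}

In this section we prove the ``if'' part of Theorem~\ref{th:threshold}. Let $t=t_n\to0$ with $\sqrt n\,t\to\infty$, and put
\[
K:=\big\lfloor\min(\sqrt n\,t,n^{1/10})^{1/10}\big\rfloor .
\]
Then $K\to\infty$, and $K$ is a scale for large $n$.

\subsection{Combining the scales}

Consider the scales $K_k:=K^{2^k}$ for $0\le k\le k_*$, where $k_*$ is the last index with $K_k\le n^{1/100}$. Put $\tau_k:=K_k^{10}u$ and note that $\tau_0\le t$. We write $a\approx b$ if $a$ and $b$ pass the test at all these scales.

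\begin{lemma}[Errors of the combined test]\label{lm:combined}
We have
\[
\P(1\approx2,\ d(1,2)>\tau_0)\lesssim uK^{-50},\qquad\P(1\not\approx2,\ d(1,2)\le2u)\lesssim uK^{-1/32}.
\]
\end{lemma}

\begin{proof}
We apply Proposition~\ref{prp:test}(1) at scale $K_k$ with $L=150$. For $k<k_*$, the range $\tau_k<d(1,2)\le\tau_{k+1}=K_k^{20}u$ contributes $O(uK_k^{-130})$. The range $d(1,2)>\tau_{k_*}$ contributes $O(K_{k_*}^{-150})$. This is $O(uK_{k_*}^{-50})$, because $K_{k_*}>n^{1/200}$. Summing gives the first bound. For the second, sum Proposition~\ref{prp:test}(2) over the scales.
\end{proof}

\subsection{The estimator}

The relation $\approx$ is undecided for $2u<d(a,b)\le\tau_0$ and does not locate later species mergers. To reach the time $t$, we look for gene mergers between the neighbors of $a$ and the neighbors of $b$.

\begin{definition}[The estimator]
Discard every leaf $a$ with
\[
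\#\{b:a\approx b\}>K^{11}\sqrt n\qquad\text{or}\qquad|G_t(a)|>Knt^2 .
\]
Write $a\sim b$ if $a\approx b$ and neither leaf is discarded. Put
\[
T(a,b):=\#\{(a',b'):a\sim a',\ r(a',b')\le t,\ b'\sim b\},
\]
and let $\mathcal H$ be the graph on $[n]$ whose edges are the pairs with $T(a,b)\ge nt/K$. To obtain $\widehat\cS_n$, pick a uniformly random remaining leaf, remove it together with its remaining neighbors in $\mathcal H$ as one block, and repeat.
\end{definition}

This procedure is symmetric in the leaves and does not involve the rates. It needs $O(n^3)$ operations, since $T$ is a product of three matrices. The last step is the pivot algorithm of Ailon, Charikar and Newman \cite{ACN}. They prove that, for every graph, the expected number of pairs on which the output disagrees with the graph is at most three times the minimum over all partitions. Hence $\E|\widehat\cS_n\triangle\cS_t|\le4\,\E|\mathcal H\triangle\cS_t|$, and it suffices to show that
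\begin{equation}\label{eq:goal}
\E|\mathcal H\,\triangle\,\cS_t|=o(n^2t).
\end{equation}

\paragraph{Wrongly joined pairs:}
Let $d(a,b)>t$ and let $(a',b')$ be counted in $T(a,b)$. Since $d\le r$ and $d$ is an ultrametric, we have $d(a,a')>\tau_0$ or $d(b,b')>\tau_0$. Given $a\sim a'$, there are at most $Knt^2\cdot K^{11}\sqrt n$ choices of $(b',b)$. By Lemma~\ref{lm:combined},
\[
\E\sum_{a,b:\,d(a,b)>t}T(a,b)\lesssim n^2uK^{-50}\cdot K^{12}n^{3/2}t^2=K^{-38}n^3t^2 .
\]
Dividing by $nt/K$ gives $\E|\mathcal H\setminus\cS_t|\lesssim K^{-37}n^2t$.

\paragraph{Wrongly separated pairs:}
Recall that $A(a)=S_{2u}(a)$. Let $T_0(a,b)$ be the number of $(a',b')\in A(a)\times A(b)$ with $r(a',b')\le t$. Let $T_1(a,b)$ be the number of these pairs for which $a\not\sim a'$ or $b\not\sim b'$. Then $T\ge T_0-T_1$.

We first show that $T_1$ is small. Put
\[
Y(a'):=\#\{a\in A(a'):a\not\sim a'\},\qquad Y'(a'):=\sum_{b'\in G_t(a')}|A(b')|,
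\]
so that $\sum_{a,b}T_1(a,b)\le2\sum_{a'}Y(a')Y'(a')$. By Lemmas~\ref{lm:combined} and~\ref{lm:sizes} we have $\E\#\{b:1\approx b\}\lesssim K^{10}\sqrt n$ and $\E|G_t(1)|\lesssim nt^2$. So a given leaf is discarded with probability $O(1/K)$. Lemmas~\ref{lm:combined} and~\ref{lm:transport} now give $\E Y(1)=o(\sqrt n)$. Since $Y(1)\le|A(1)|$,
\[
\E Y(1)^2\le\big(\E Y(1)\big)^{1/2}\big(\E|A(1)|^3\big)^{1/2}=o(n).
\]
By the Cauchy--Schwarz inequality and mass transport,
\[
\E Y'(1)^2\le\E\big[|G_t(1)|^2|A(1)|^2\big]\lesssim(nt^2)^2n .
\]
Hence $\E\sum_{a,b}T_1(a,b)=o(n^3t^2)$, and $\E T_1(1,2)=o(nt^2)$ by exchangeability. Thus
\begin{equation}\label{eq:T1}
\P(T_1(1,2)>\eps nt)=o(t)\qquad\text{for every }\eps>0 .
\end{equation}

Next we show that $T_0$ is large. Fix $\kappa\in(0,1)$ and let
\[
F_\kappa:=\big\{2u<d(1,2)\le(1-\kappa)t,\ \ |A(1)|\ge\kappa\sqrt n,\ \ |A(2)|\ge\kappa\sqrt n\big\}.
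\]
By the Markov property at time $2u$ and Lemma~\ref{lm:sizes}(3),
\begin{equation}\label{eq:Fkappa}
\P\big(\{d(1,2)\le t\}\setminus F_\kappa\big)\lesssim u+\kappa t .
\end{equation}
Condition on a species tree in $F_\kappa$. Write $m_i:=|A(i)|$ and $y:=\gge(t-d(1,2))$. Then $T_0(1,2)$ is a sum of $m_1m_2$ indicators, each with mean $1-e^{-y}\gtrsim\kappa t$. By \eqref{eq:few}, two pairs with exactly one common leaf are both counted with probability $O(t^2)$. Two disjoint pairs are both counted only if the four lineages undergo three mergers, or if the two pairs merge directly during $(d(1,2),t]$. This has probability at most $y^2+O(t^3)$. Therefore
\[
\frac{\operatorname{Var}(T_0(1,2)\mid d)}{\E[T_0(1,2)\mid d]^2}\lesssim\frac1{\kappa^2}\Big(t+\frac1{m_1}+\frac1{m_2}+\frac1{m_1m_2t}\Big),
\]
which tends to $0$ uniformly on $F_\kappa$. It follows that $\P(F_\kappa,\ T_0(1,2)<c\kappa^3nt)=o(t)$.

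We combine this with \eqref{eq:T1} and \eqref{eq:Fkappa}. Since $K\to\infty$ and $u=o(t)$,
\[
\limsup_{n\to\infty}\,t^{-1}\,\P\big(d(1,2)\le t,\ T(1,2)<nt/K\big)\lesssim\kappa .
\]
As $\kappa$ is arbitrary, $\E|\cS_t\setminus\mathcal H|=o(n^2t)$. This proves \eqref{eq:goal}.\qed

\section{Impossibility of recovery}\label{sec:impossible}

In this section we prove the ``only if'' part of Theorem~\ref{th:threshold}. Fix any estimator, and let $\mathrm{Err}$ be the event that it misclassifies the pair $\{1,2\}$. We show that $\P(\mathrm{Err})\gtrsim t$ in each of the two cases below, with constants depending on $C$ and $t_\pm$, respectively. The same bound then holds for every pair, so the loss stays away from $0$. If the condition of the theorem fails, one of the two cases occurs along a subsequence.

\paragraph{The case $t\le Cu$:}
Put $s:=2Cu$ and $m:=C'\sqrt n$, where $C'$ is a large constant. For $k\ge3$, let $B_k$ be the event that $d(1,k)\le s$, that $\{1\}$ and $\{k\}$ are blocks of $\cG_s$, and that $|S_s(1)|\le m$.

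On $B_k$, exchange the labels $1$ and $k$ in the path of the coalescent up to time $s$. This changes neither the state at time $s$ nor the gene tree. By exchangeability and the Markov property, it preserves the probability measure restricted to $B_k$. It interchanges the disjoint events
\[
F_k:=B_k\cap\{d(1,2)\le t<d(k,2)\}\quad\text{and}\quad F_k':=B_k\cap\{d(k,2)\le t<d(1,2)\}.
\]
The estimator gives the same answer on a path and on its image, so it is wrong on one of them. Hence $\P(F_k)\le\P(\mathrm{Err}\cap B_k)$. At most $m$ of the events $B_k$ occur simultaneously, and so
\[
\sum_{k\ge3}\P(F_k)\le m\,\P(\mathrm{Err}).
\]

It remains to bound $\P(F_k)$ from below. The species coalescent on $\{1,2,k\}$ satisfies $d(1,2)\le t<d(1,k)\le s$ with probability at least $c\,ts$. Given this restricted coalescent, any other leaf joins one of its lineages at rate at most $3\gs$. So the conditional mean of $|S_s(1)|$ is at most $3+3\gs ns$. For large $C'$ we thus have $|S_s(1)|\le m$ with conditional probability at least $\frac12$. Given such a species tree, the genes $1$ and $k$ stay singletons until time $s$ with probability at least $e^{-2\gge ms}\ge c$. Hence $\P(F_k)\gtrsim tu$, and $\P(\mathrm{Err})\gtrsim ntu/m\gtrsim t$.

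\paragraph{The case $0<t_-\le t\le t_+<\infty$:}
Put $s:=\min(1,t_-/4)$. Apply Lemma~\ref{lm:sizes}(2) to the species during $[0,s]$, and then to the genes of each of these species during $[s,2s]$. This shows that the expected number of gene blocks at time $2s$ is bounded uniformly in $n$. Moreover, $\P(d(1,2)>2s)=e^{-2\gs s}$. So with probability at least $c$ we have $d(1,2)>2s$ and a bounded number of gene blocks at time $2s$. By the Markov property, with probability at least $c$ the state at time $3s$ consists of exactly two species, which separate $1$ from $2$ and carry one gene block each.

Condition on the history up to time $3s$ on this event. The only further information in the gene tree is $r(1,2)$. The variables $d(1,2)-3s$ and $r(1,2)-d(1,2)$ are independent and exponential. With probability at least $c$ we have $r(1,2)\in[t_++1,t_++2]$. Given any such value, both $\{d(1,2)\le t_-\}$ and $\{d(1,2)>t_+\}$ have probability at least $c$. Hence $\P(\mathrm{Err})\gtrsim1$. This completes the proof of Theorem~\ref{th:threshold}.\qed

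\section{The nested Kingman coalescent measure tree}\label{sec:tree}

In this section we prove Theorem~\ref{th:rigid}. Consider the nested Kingman coalescent on $\N^2$, where $(i,j)$ is the $j$-th individual of species $i$. Let $d$ be its species tree, and let $(X,r)$ be the completion of $\N^2$ under the gene coalescence times.

The measure tree $\cX$ is constructed in \cite[Section~10]{Meizis} and has the following sampling property. Draw an i.i.d.\ sequence of measures from its two-level measure, and an i.i.d.\ sequence of points from each of these measures. Then the resulting array of distances has the law of $r$ on $\N^2$. An m2m space is almost surely recovered from such an array by taking empirical measures (\cite[Section~3]{Meizis}). So we may realize $\cX$ as $(X,r,\nu)$, with the almost sure weak limits
\[
\mu_i=\lim_{m\to\infty}\frac1m\sum_{j=1}^m\delta_{(i,j)},\qquad\nu=\lim_{n\to\infty}\frac1n\sum_{i=1}^n\delta_{\mu_i}.
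\]
The individuals $(1,1),\dots,(n,1)$ form the model of Section~\ref{sec:prelim}. Given $\cX$, their distance matrix $r_n$ is distributed as that of $n$ independent points sampled from $\pi(\cX)$.

\begin{proof}[Proof of Theorem~\ref{th:rigid}]
Let $t_n:=n^{-1/4}$, and compute $\widehat\cS_n$ from $r_n$ as in Section~\ref{sec:recovery}. For $a\in[n]$, let $\mu_{n,a}$ be the uniform distribution on $\{(b,1):b\in S_{t_n}(a)\}$, where $S_{t_n}(a)\subset[n]$. Define $\widehat\mu_{n,a}$ in the same way from the block of $a$ in $\widehat\cS_n$.

\emph{Step 1: $\mu_{n,1}\to\mu_1$ weakly in probability.} Fix $\rho>0$. The closed balls of radius $\rho$ partition $X$ into countably many sets $B$, which are both open and closed. For probability measures $\mu,\mu'$ put
\[
\Delta(\mu,\mu'):=\sum_B\big(\mu(B)-\mu'(B)\big)^2=(\mu-\mu')^{\otimes2}\{r\le\rho\}.
\]
Let $\mu_1^m$ be the uniform distribution on $(1,2),\dots,(1,m+1)$, and let $t_n<\rho$. Given $d$, any two distinct individuals charged by $\mu_{n,1}$ or $\mu_1^m$ have distance at most $\rho$ with a probability between $1-e^{-\gge(\rho-t_n)}$ and $1-e^{-\gge\rho}$. The signed measure $\mu_{n,1}-\mu_1^m$ has total mass $0$. Therefore
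\[
\E\big[\Delta(\mu_{n,1},\mu_1^m)\mid d\big]\le4\gge t_n+\frac1{|S_{t_n}(1)|}+\frac1m .
\]
By Fatou's lemma as $m\to\infty$ and by Lemma~\ref{lm:sizes}(3), we get $\E\Delta(\mu_{n,1},\mu_1)\to0$. Scheff\'e's lemma, applied along subsequences, shows that $\sum_B|\mu_{n,1}(B)-\mu_1(B)|\to0$ in probability. The Prokhorov distance of the two measures is at most $\rho$ plus this sum, and $\rho$ is arbitrary.

\emph{Step 2: Approximation of $\cX$.} By Theorem~\ref{th:threshold} and symmetry, the estimated block of $1$ differs from $S_{t_n}(1)$ by $o(nt_n)$ leaves in expectation. By Lemma~\ref{lm:sizes}(3), the total variation distance between $\widehat\mu_{n,1}$ and $\mu_{n,1}$ then tends to $0$ in probability. By Step~1 and exchangeability, the average over $a\in[n]$ of the Prokhorov distances between $\widehat\mu_{n,a}$ and $\mu_a$ tends to $0$ in mean. Hence
\[
\widehat\nu_n:=\frac1n\sum_{a=1}^n\delta_{\widehat\mu_{n,a}}\longrightarrow\nu
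\]
weakly in probability. Weak convergence of two-level measures implies two-level Gromov-weak convergence (\cite[Section~3]{Meizis}). Thus $\widehat\cX_n:=(X,r,\widehat\nu_n)\to\cX$ in probability.

\emph{Step 3: Measurability.} The equivalence class $\widehat\cX_n$ is a function of $r_n$ and of independent randomness. So for every bounded continuous $\Phi$ on $\M^{(2)}_{1,1}$, the conditional expectation $\E[\Phi(\widehat\cX_n)\mid\cX]$ is a Borel function of $\pi(\cX)$. By Step~2 it converges to $\Phi(\cX)$ in $L^1$. Hence $\Phi(\cX)$ is almost surely equal to a Borel function of $\pi(\cX)$. Since $\M^{(2)}_{1,1}$ is Polish, countably many such $\Phi$ generate its Borel $\sigma$-field, and the Doob--Dynkin lemma yields $\Psi$.
\end{proof}

\end{document}
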